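\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Spm}{S^{\pm\uparrow}}

\begin{document}
\title[Lowest gaps of the Laplace walk]{A short proof of the limit laws for the extreme order statistics of the Laplace random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitman and Tang found a branching representation and a squared Bessel representation for the lowest values of a long symmetric Laplace walk. We prove both by computing the joint density of the first $k$ gaps. For the walk, the density is obtained by counting the orders in which the lowest values can be visited. For the Cox process driven by a squared Bessel process of dimension $4$, the same density follows from the differential equation and the recurrence of the Laguerre polynomials. No excursion theory, local time or limit theorem for conditioned walks is needed.
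\end{abstract}
\maketitle

\section{Introduction}

The values of a random walk are strongly correlated, and the law of the gaps between them is rarely explicit. An exception is the symmetric Laplace walk $(S_t,\, t = 0,1,\ldots)$, which starts at $0$ and has independent increments with density
\[
f(x) := \tfrac12 e^{-|x|}, \qquad x \in \RR.
\]
Write $M_{0,n} \le \cdots \le M_{n,n}$ for the ranked values of $S_0, \ldots, S_n$, and put
\[
W_{k,n} := M_{k,n} - M_{0,n}, \qquad D_{k,n} := M_{k,n} - M_{k-1,n}.
\]
Schehr and Majumdar \cite{SM12} computed a generating function for the limit laws of the individual gaps $D_{k,n}$ as $n \to \infty$. Pitman and Tang \cite{PT22} then determined the joint limit law.

Their result is stated in terms of Feller chains. For any walk $S$, the upward chain $S^{\uparrow}$ starts at $0$ and adds up, in order, those increments $S_t - S_{t-1}$ for which $S_t > 0$. The downward chain $S^{\downarrow}$ does the same with the other increments. Let $0 = W_0 \le W_1 \le \cdots$ be the ranked values of $-S^{\downarrow}_m$, $m \ge 0$, and $S^{\uparrow}_m$, $m \ge 1$, taken together. By \cite[Theorem 1.1]{PT23}, for every increment law other than the point mass at $0$ and every $k$,
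\begin{equation}
\label{eq:def}
(W_{1,n}, \ldots, W_{k,n}) \stackrel{d}{\longrightarrow} (W_1, \ldots, W_k) \quad \text{as } n \to \infty .
\end{equation}
So the law of $(W_k)$ may be defined either by the Feller chains or as a limit. We use \eqref{eq:def} only to match these two definitions. For the Laplace walk, the existence of the limit is proved below along with its form.

Our aim is a short proof of the following theorem, which is \cite[Theorem 1.1]{PT22}. Let
\[
P_0(i,j) := \tfrac12\, 1(i > 0,\ |i-j| = 1), \qquad i,j \ge 0,
\]
be the transition matrix of simple symmetric random walk killed at $0$.

\begin{theorem}[Pitman and Tang]
\label{thm:main}
For the symmetric Laplace walk, the sequence $(W_k)$ and its gaps $D_k := W_k - W_{k-1}$ have the following descriptions.
\begin{enumerate}
\item (Branching representation) Let $\Spm$ be the upward Feller chain of a simple symmetric random walk, and let $\varepsilon_1, \varepsilon_2, \ldots$ be standard exponential variables, independent of each other and of $\Spm$. Then
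\begin{equation}
\label{eq:branching}
(W_k,\, k \ge 1) \stackrel{d}{=} \Bigg( \sum_{j=1}^k \frac{\varepsilon_j}{\Spm_{2j}},\, k \ge 1 \Bigg),
\end{equation}
and for $k \ge 1$ and $v > 0$,
\begin{equation}
\label{eq:tail}
\PP(D_k > v) = \sum_{i=1}^k i\, P_0^{2k-2}(2,2i)\, e^{-2iv}.
\end{equation}
\item (Squared Bessel representation) Let $Q_4(2\gamma_2, \cdot)$ be a squared Bessel process of dimension $4$ started from $2\gamma_2$, where $\gamma_2$ has density $xe^{-x}$ on $(0,\infty)$. Then $N_W(v) := \sum_{k \ge 1} 1(W_k \le v)$, $v \ge 0$, has the law of a Cox process driven by $(\frac12 Q_4(2\gamma_2, v),\, v \ge 0)$. For $v > 0$ and $|z| < 1$,
\begin{equation}
\label{eq:gf}
\sum_{k=1}^{\infty} \PP(D_k > v)\, z^{k-1} = \big(\sqrt{1-z}\, \cosh v + \sinh v\big)^{-2}.
\end{equation}
\end{enumerate}
\end{theorem}

As usual, both identities in law can be realized almost surely on an extension of the probability space.

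The proof in \cite{PT22} goes through the walk stopped at its first descending ladder time. Part (1) is derived there from Le Gall's branching description \cite{LG89} of the stopped walk and from limit theorems for long excursions. Part (2) is derived from Tanaka's decomposition, a Brownian embedding, It\^o's excursion theory, the Ray--Knight theorem, and Laplace transforms for squared Bessel processes and their bridges.

We show instead that the first $k$ gaps of the walk, in the limit, and the first $k$ gaps of the Cox process both have the density \eqref{eq:g} below. For the walk, the density of a path depends only on the total distance it travels. That distance is the sum of the distances traveled below and above the level $M_{k,n}$, so the part of the path above this level integrates out to a constant. What remains is a finite count. For the Cox process, the density is a product of operators which act explicitly on Laguerre functions. This route is direct, but it does not give the interpretation of $Q_4$ as a local time found in \cite{PT22}.

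Several of the ideas are borrowed. Denoncourt \cite{De19} expressed the density of a Laplace path through its numbers of level crossings, in order to find the probability of each ordinal pattern. Lemma \ref{lem:density} adapts his calculation to the lowest $k+1$ values of a long walk. The count in Lemma \ref{lem:count} is the insertion procedure of Fran\c{c}on and Viennot \cite{FV79}. The Markov chain it produces is the one obtained by conditioning in \cite[Section 3]{PT22}. The link between Laguerre polynomials and linear birth and death rates goes back to Karlin and McGregor \cite{KM58}. Miclo and Patie \cite{MP18} and Kuznetsov and Wang \cite{KW23} relate diffusions of squared Bessel type to birth and death processes, and Section \ref{sc4} is close in method to the Laguerre expansions in \cite{KW23}. Clifford and Wei \cite{CW93} identified a related Cox process with the deaths in a population model by comparing coincidence densities.

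Section \ref{sc2} introduces the common density and collects the standard facts we need. Section \ref{sc3} treats the walk (Theorem \ref{thm:walk}). Section \ref{sc4} treats the Cox process (Theorem \ref{thm:cox}) and ends with the proof of Theorem \ref{thm:main}.

\section{Background and preliminaries}
\label{sc2}

\subsection{The Feller chain of the simple walk}
Define matrices $p$ and $q$ on $\{1,2,\ldots\}$ by
\[
p(i,j) := P_0^2(2i,2j) = \tfrac12\, 1(i = j) + \tfrac14\, 1(|i-j| = 1), \qquad q(i,j) := \frac{j}{i}\, p(i,j).
\]
The matrix $q$ is stochastic. Let $(Y_j,\, j \ge 1)$ be the Markov chain with transition matrix $q$ and $Y_1 = 1$. If it is independent of $(\varepsilon_j)$, then $(\varepsilon_j/(2Y_j),\, 1 \le j \le k)$ has the probability density
\begin{equation}
\label{eq:g}
g_k(v_1, \ldots, v_k) := \sum_{i_2, \ldots, i_{k+1} \ge 1}\ \prod_{j=1}^k 2 i_j\, e^{-2 i_j v_j}\, q(i_j, i_{j+1}), \qquad i_1 := 1,
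\end{equation}
on $(0,\infty)^k$. The next lemma is classical \cite{Be93, Pi75}. We include its proof for completeness.

\begin{lemma}
\label{lem:feller}
$(\Spm_{2j},\, j \ge 1) \stackrel{d}{=} (2Y_j,\, j \ge 1)$.
\end{lemma}

\begin{proof}
The successive positive values of the simple walk form a Markov chain $Z$ with $Z_1 = 1$, which moves from $i$ to $i+1$ or to $\max(i-1,1)$ with probability $1/2$ each. The chain $\Spm$ steps down when $Z$ does, and steps up otherwise. Let $1 = r_1, \ldots, r_m$ be positive integers with successive differences $\pm 1$. By induction on $m$, exactly $r_m$ paths $(Z_1, \ldots, Z_m)$ produce this path of $\Spm$, one ending at each of $1, \ldots, r_m$. Its probability is therefore $r_m 2^{1-m}$. Hence $(\Spm_m,\, m \ge 1)$ is Markov with transition probabilities $P_0(i,j)\, j/i$, and $\Spm_2 = 2$. Now take two steps at a time.
\end{proof}

\subsection{Squared Bessel processes and Cox processes}
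\label{sc22}
Let $B$ be a Brownian motion in $\RR^4$ whose starting point is a standard Gaussian vector. Then $|B_0|^2 \stackrel{d}{=} 2\gamma_2$, so $|B|^2$ is a version of $Q_4(2\gamma_2, \cdot)$; see \cite[Chapter XI]{RY99}. For $\xi \in \RR^4$ put
\[
V(\xi) := \tfrac12 |\xi|^2, \qquad \mu(d\xi) := (2\pi)^{-2}\, d\xi, \qquad
K_t F(\xi) := \EE_{\xi} \Big[ e^{-\int_0^t V(B_s)\, ds} F(B_t) \Big],
\]
where $\EE_\xi$ refers to Brownian motion started at $\xi$. The law of $B_0$ is $e^{-V} d\mu$, and the image of $\mu$ under $V$ is $x\, dx$ on $(0,\infty)$. Brownian motion started from Lebesgue measure is invariant under time reversal on $[0,t]$, so for measurable $F, H \ge 0$,
\begin{equation}
\label{eq:sym}
\int F\, K_t H \, d\mu = \int H\, K_t F \, d\mu .
\end{equation}

Given $B$, the Cox process in Theorem \ref{thm:main} is a Poisson process with rate $V(B_t)$ at time $t$. Let $T_1 < T_2 < \cdots$ be its points, and $T_0 := 0$. On $\{T_k < \infty\}$, the gaps $(T_j - T_{j-1},\, 1 \le j \le k)$ therefore have the density
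\begin{equation}
\label{eq:h}
h_k(v_1, \ldots, v_k) := \EE \Bigg[ e^{-\int_0^{w_k} V(B_s)\, ds} \prod_{j=1}^k V(B_{w_j}) \Bigg], \qquad w_j := v_1 + \cdots + v_j .
\end{equation}

\subsection{Laguerre functions}
The Laguerre polynomials $L_m = L_m^{(1)}$, with $L_{-1} = 0$ and $L_0 = 1$, satisfy for $m \ge 0$
\[
x L_m'' + (2-x) L_m' + m L_m = 0, \qquad x L_m = (m+1)(2L_m - L_{m-1} - L_{m+1});
\]
see \cite[Section 5.1]{Sz75}. Put $\phi_i(x) := (-1)^{i-1} e^{-x} L_{i-1}(2x)$, so that $\phi_0 = 0$ and $\phi_1(x) = e^{-x}$. For $i \ge 1$ the two identities become
\begin{align}
x \phi_i'' + 2 \phi_i' - x \phi_i &= -2i\, \phi_i, \label{eq:ode} \\
x \phi_i &= \tfrac{i}{2} (\phi_{i-1} + 2\phi_i + \phi_{i+1}). \label{eq:rec}
\end{align}

\section{The lowest values of the Laplace walk}
\label{sc3}

In this section we show that the first $k$ gaps of the walk have limiting density $g_k$. Fix $k \ge 1$, let $n \ge k$, and discard the null event that two values of the walk coincide.

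Label each time $t \in \{0, \ldots, n\}$ with the letter $j$ if $S_t = M_{j,n}$ for some $j \le k$, and with a star otherwise. Read the labels in order of time, and contract each run of stars to a single star. Call the resulting word $A_n$. Unless time $0$ or time $n$ carries a letter, $A_n$ belongs to the finite set $\cA_k$ of words in $0, \ldots, k, *$ which contain each letter once, begin and end with a star, and have no two adjacent stars.

A \emph{block} of a word is a maximal run of letters. For $a \in \cA_k$ and $1 \le j \le k+1$, replacing all letters $\ge j$ by stars and contracting reduces $a$ to a word of $\cA_{j-1}$. Let $y_j(a)$ be the number of blocks of that word. For example, $a = {*}130{*}2{*}$ has the reductions
\[
{*}0{*}, \qquad {*}1{*}0{*}, \qquad {*}1{*}0{*}2{*}, \qquad {*}130{*}2{*},
\]
so $(y_1, y_2, y_3, y_4) = (1,2,3,2)$.

\begin{lemma}
\label{lem:density}
For each $a \in \cA_k$ there are constants $c_n(a)$, converging to $2^{-k}$ as $n \to \infty$, such that on $(0,\infty)^k$
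\[
\PP(A_n = a,\ D_{1,n} \in dv_1, \ldots, D_{k,n} \in dv_k) = c_n(a) \prod_{j=1}^k e^{-2 y_j(a) v_j}\, dv_j .
\]
\end{lemma}

\begin{proof}
Let $u_m := \PP(S_1 > 0, \ldots, S_m > 0)$, with $u_0 = 1$. By independence and symmetry of the increments, the minimum of $S_0, \ldots, S_m$ occurs at time $\ell$ with probability $u_\ell u_{m-\ell}$. Thus $1 = \sum_{\ell=0}^m u_\ell u_{m-\ell} \ge (m+1) u_m^2$, and $u_m \to 0$. It follows that
\begin{equation}
\label{eq:u}
\sum_{\ell \ge 1} (u_\ell - u_{\ell+1}) = \frac12, \qquad
b(m) := \sum_{\ell=1}^{m-1} u_\ell u_{m-\ell} \longrightarrow 1 \quad \text{as } m \to \infty .
\end{equation}
Here $0 \le b \le 1$, and $b(m) = 0$ for all integers $m \le 1$.

The word $a$ has $y := y_{k+1}(a)$ blocks and $y+1$ stars. Fix the lengths $\ell_0, \ldots, \ell_y \ge 1$, with sum $n-k$, of the runs which these stars represent. This fixes the label of every time. Let $t_j$ be the time labeled $j$, and put $x_t := S_t - S_{t_k}$. As coordinates for the path we take the $x_t$ at starred times and the differences $v_j := x_{t_j} - x_{t_{j-1}}$, $1 \le j \le k$. These coordinates and the $n$ increments are integer linear combinations of each other, so the Jacobian is $\pm 1$. The prescribed labels occur exactly when all the coordinates are positive. In that case $v_j = D_{j,n}$, and $x_t \le 0$ at lettered times.

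Write $x^{\pm} := \max(\pm x, 0)$. Since $|x - w| = |x^- - w^-| + |x^+ - w^+|$, the density of the path factorizes:
\begin{equation}
\label{eq:factor}
\prod_{t=1}^n f(x_t - x_{t-1}) = \exp\Bigg( - \sum_{t=1}^n |x_t^- - x_{t-1}^-| \Bigg) \prod_{t=1}^n f(x_t^+ - x_{t-1}^+).
\end{equation}
The sum in the exponent is the distance traveled below level $0$. The path crosses the $j$th gap once on entering, and once on leaving, each maximal run of letters smaller than $j$. So this distance is $\sum_{j=1}^k 2 y_j(a) v_j$.

The last product in \eqref{eq:factor} does not involve $v_1, \ldots, v_k$, because $x_t^+ = 0$ at lettered times. Its integral over the starred coordinates splits into the following factors.
\begin{itemize}
\item Each of the $k+1-y$ steps between two letters gives $f(0) = 1/2$.
\item The first and last runs of stars give $u_{\ell_0}$ and $u_{\ell_y}$, the first run being read backward.
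\item Any other run, of length $\ell$, gives
\[
\EE\big[ 1(S_1 > 0, \ldots, S_\ell > 0)\, f(S_\ell) \big] = u_\ell - u_{\ell+1},
\]
since for $x > 0$ the number $f(x)$ is also the probability that a step from $x$ lands below $0$.
\end{itemize}
Summing over $\ell_0, \ldots, \ell_y$ gives the stated formula, with
\[
c_n(a) = 2^{-(k+1-y)} \sum_{\ell_1, \ldots, \ell_{y-1} \ge 1} b(n - k - \ell_1 - \cdots - \ell_{y-1}) \prod_{i=1}^{y-1} (u_{\ell_i} - u_{\ell_i + 1}),
\]
where the sum means $b(n-k)$ if $y = 1$. By \eqref{eq:u} and dominated convergence, $c_n(a) \to 2^{-(k+1-y)}\, 2^{-(y-1)} = 2^{-k}$.
\end{proof}

\begin{lemma}
\label{lem:count}
For positive integers $1 = i_1, i_2, \ldots, i_{k+1}$, the number of $a \in \cA_k$ with $y_j(a) = i_j$ for all $j$ is $\prod_{j=1}^k 4 i_j\, q(i_j, i_{j+1})$.
\end{lemma}

\begin{proof}
Start from $\cA_0 = \{ {*}0{*} \}$ and insert the letters in increasing order. Consider a word of $\cA_{j-1}$ with $i$ blocks, and hence $i+1$ stars. The words of $\cA_j$ which reduce to it are obtained, each exactly once, by replacing one star as follows.
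\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Replacement & Star replaced & Number of choices & Blocks afterward \\
\hline
${*}j{*}$ & any & $i+1$ & $i+1$ \\
${*}j$ & not the last & $i$ & $i$ \\
$j{*}$ & not the first & $i$ & $i$ \\
$j$ & neither first nor last & $i-1$ & $i-1$ \\
\hline
\end{tabular}
\end{center}
So the number of ways to pass from $i$ blocks to $i'$ blocks is $4 i' p(i,i') = 4i\, q(i,i')$.
\end{proof}

\begin{theorem}
\label{thm:walk}
As $n \to \infty$, the law of $(D_{1,n}, \ldots, D_{k,n})$ converges in total variation to the law with density $g_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:count} and \eqref{eq:g},
\[
\sum_{a \in \cA_k} 2^{-k} \prod_{j=1}^k e^{-2 y_j(a) v_j} = g_k(v_1, \ldots, v_k).
\]
By Lemma \ref{lem:density}, the law of the gaps therefore dominates the measure with density $\theta_n g_k$, where $\theta_n := \min_{a \in \cA_k} 2^k c_n(a) \to 1$. Since $g_k$ is a probability density, the total variation distance is at most $1 - \theta_n$.
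\end{proof}

\section{Squared Bessel representation and proof of the main theorem}
\label{sc4}

We now compute the density \eqref{eq:h}, in the notation of Section \ref{sc22}. In a product of operators, $V$ stands for multiplication by $V$.

\begin{lemma}
\label{lem:laguerre}
For $i \ge 1$, let $\psi_i(\xi) := \phi_i(V(\xi))/i$. Then for $t \ge 0$,
\begin{equation}
\label{eq:step}
V K_t \psi_i = 2i\, e^{-2it} \sum_{j \ge 1} q(i,j)\, \psi_j
\qquad \text{and} \qquad \int \psi_i \, d\mu = 1 .
\end{equation}
\end{lemma}

\begin{proof}
On functions of $x = V(\xi)$, the operator $\frac12 \Delta$ acts as $x \frac{d^2}{dx^2} + 2 \frac{d}{dx}$. So \eqref{eq:ode} says that $\frac12 \Delta \psi_i - V \psi_i = -2i \psi_i$. By It\^o's formula, $\exp(2it - \int_0^t V(B_s)\, ds)\, \psi_i(B_t)$ is a local martingale. It is bounded on bounded time intervals, because $\psi_i$ is bounded and $V \ge 0$. Hence $K_t \psi_i = e^{-2it} \psi_i$. Also \eqref{eq:rec} says that $V \psi_i = 2i \sum_j q(i,j) \psi_j$. This proves the first identity.

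For the second, we must show that $m_i := \int_0^\infty x \phi_i(x)\, dx$ equals $i$. By \eqref{eq:ode} and \eqref{eq:rec},
\[
(x^2 \phi_i')' = \tfrac{i}{2}\, x\, (\phi_{i-1} - 2\phi_i + \phi_{i+1}).
\]
The left side has integral $0$ over $(0,\infty)$, so $m_{i-1} - 2m_i + m_{i+1} = 0$ for $i \ge 1$. As $m_0 = 0$ and $m_1 = 1$, the claim follows.
\end{proof}

\begin{theorem}
\label{thm:cox}
For every $k \ge 1$, the Cox process driven by $\frac12 Q_4(2\gamma_2, \cdot)$ has at least $k$ points almost surely, and its first $k$ gaps have density $g_k$.
\end{theorem}

\begin{proof}
The law of $B_0$ is $\psi_1\, d\mu$. Apply the Markov property in \eqref{eq:h}, and then use \eqref{eq:sym} $k$ times:
\begin{align*}
h_k(v_1, \ldots, v_k) &= \int \psi_1 \cdot (K_{v_1} V) \cdots (K_{v_k} V) 1 \; d\mu \\
&= \int (V K_{v_k}) \cdots (V K_{v_1}) \psi_1 \; d\mu .
\end{align*}
By \eqref{eq:step}, the last integral is exactly the finite sum \eqref{eq:g}. Thus $h_k = g_k$, and in particular $\PP(T_k < \infty) = 1$.
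\end{proof}

It remains to combine Theorems \ref{thm:walk} and \ref{thm:cox} and to sum one series.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By \eqref{eq:def} and Theorem \ref{thm:walk}, $(D_1, \ldots, D_k)$ has density $g_k$ for every $k$. So $(D_j,\, j \ge 1) \stackrel{d}{=} (\varepsilon_j/(2Y_j),\, j \ge 1)$, and Lemma \ref{lem:feller} gives \eqref{eq:branching}. Moreover $Y_k \le k$ and
\[
\PP(Y_k = i) = q^{k-1}(1,i) = i\, p^{k-1}(1,i) = i\, P_0^{2k-2}(2,2i).
\]
Substituting this in $\PP(D_k > v) = \EE\, e^{-2vY_k}$ gives \eqref{eq:tail}.

(2) By Theorem \ref{thm:cox}, the gaps of the Cox process have the same finite-dimensional laws as $(D_j)$. So the Cox process has the law of $N_W$.

To prove \eqref{eq:gf} we may assume $0 < z < 1$, since both sides are analytic in $|z| < 1$. Put $\beta := \sqrt{1-z}$ and $\rho := (1-\beta)/(1+\beta)$. The bounded sequence $G(i) := \sum_{k \ge 1} z^{k-1} p^{k-1}(1,i)$ satisfies
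\[
G(i) = 1(i = 1) + \frac{z}{4} \big( G(i-1) + 2G(i) + G(i+1) \big) \quad \text{for } i \ge 1, \qquad G(0) := 0 .
\]
The right side is a contraction in the supremum norm, so the bounded solution is unique. Since $z(1+\rho)^2 = 4\rho$, that solution is $G(i) = 4\rho^i/z$ for $i \ge 1$. By \eqref{eq:tail}, the left side of \eqref{eq:gf} equals
\[
\sum_{i \ge 1} i\, G(i)\, e^{-2iv}
= \frac{4\rho}{z}\, (e^{v} - \rho e^{-v})^{-2}
= (\beta \cosh v + \sinh v)^{-2},
\]
where the last step uses $\rho/z = (1+\beta)^{-2}$.
\end{proof}

\end{document}
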